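\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\iEnd}{\underline{\mathrm{End}}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\begin{document}
\title[Classification of module categories]
{Classification of simple module categories over finite dimensional
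$\mathfrak{sl}_2$-modules in Lie-algebraic context}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be the monoidal category of finite dimensional $\sll$-modules.
We classify, up to equivalence, all locally finitary simple transitive
$\cC$-module categories of subexponential growth, semi-simple or not. They
are exactly those of affine or infinite Dynkin type, and exactly those which
can be realized by finitely generated modules over a finite dimensional Lie
algebra mapping to $\sll$. We also determine the $\cC$-module category
generated by an arbitrary simple module over any such Lie algebra. The growth
condition is optimal: further simple transitive categories exist with
exponential growth rate arbitrarily close to $1$.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

\subsection{Motivation and formulation of the problem}\label{s1.1}

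Let $\cC$ be the monoidal category of finite dimensional modules over the
complex Lie algebra $\sll$ or, equivalently, over $G:=SL_2(\C)$. Any Lie
algebra homomorphism $\varphi:\mathfrak{g}\to\sll$ makes $\cC$ act on
$\mathfrak{g}$-modules. In \cite{MZ1}, Mazorchuk and Zhu study the resulting
$\cC$-module categories as a Lie-algebraic counterpart of the McKay
correspondence \cite{Mc}. Their basic invariant is the {\em type}, the graph
which records how the two-dimensional module acts on indecomposable objects.

They realize the infinite Dynkin diagrams $A_\infty$, $A_\infty^\infty$,
$C_\infty$, $D_\infty$ and $T_\infty$ as types of simple transitive
categories. Assuming admissibility, that is, the existence of weak kernels,
they exclude $B_\infty$, prove uniqueness in type $A_\infty$ and prove
semi-simplicity in types $D_\infty$ and $T_\infty$. Their main general result,
\cite[Theorem~24]{MZ1}, lists the types which occur in the category
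$\add(\cC\cdot M)$ generated by a simple $\sll$-module $M$. An analogue for
$\mathfrak{sl}_3$ is given in \cite{MZ2}, and the subject is surveyed in
\cite{MZ3}.

Several questions are left open there. Must the type be a Dynkin diagram?
What are all the categories of a given type, in particular the non-semi-simple
ones? Which affine diagrams come from Lie algebras? What replaces
\cite[Theorem~24]{MZ1} for other $\mathfrak{g}$? This paper answers these
questions by a classification up to equivalence.

\subsection{Setup and results}\label{s1.2}

Throughout, $\mathfrak{g}$ is a finite dimensional complex Lie algebra with a
homomorphism $\varphi:\mathfrak{g}\to\sll$, and $\mathfrak{g}$-mod is the
category of finitely generated $\mathfrak{g}$-modules. Let $L(\lambda)$ be
the simple $\sll$-module of highest weight $\lambda$, and let $F_k$ denote the
action of $L(k)$, for $k\in\Z_{\geq0}$. A transitive $\cC$-module category has
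{\em subexponential growth} if, for some indecomposable $X$, the multiplicity
of $X$ as a summand of $F_kX$ is $O(t^k)$, for every $t>1$. Among affine
Dynkin diagrams we include those with loops, see \cite{HPR}, and the vertex
with two loops, denoted $\widetilde{A}_0$. The double edge is denoted
$\widetilde{A}_1$.

Here is our list of simple transitive categories, see Section~\ref{s3} for
details. We write $\mathfrak{b}=\langle h,e\rangle$ for the Borel subalgebra
of $\sll$.
\begin{enumerate}[(I)]
\item $\Rep(H)$, for a closed reductive subgroup $H\subset G$, up to
conjugacy. The type is $\widetilde{A}_n$, $\widetilde{D}_n$ or
$\widetilde{E}_n$ for finite $H$, it is $A_\infty^\infty$ for a maximal torus,
$D_\infty$ for its normalizer and $A_\infty$ for $G$.
\item $\mathcal{V}(\lambda):=\add(\cC\cdot L(\lambda))$, for
$\lambda\in(\C\setminus\Z)/\Z$ up to sign, of type $A_\infty^\infty$.
\item The category $\mathcal{W}$ of type $T_\infty$ generated by a Whittaker
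module.
\item Two categories $\mathcal{J}_1$ and $\mathcal{J}_2$, of types
$\widetilde{A}_0$ and $\widetilde{A}_1$, generated by simple
$\mathfrak{b}$-modules on which $e$ is invertible.
\item $\mathcal{K}:=\add(\cC\cdot L(-1))$, of type $C_\infty$.
\item The category $\mathcal{N}$ of type $A_\infty^\infty$ which consists of
the finitely generated $\C[e]$-free weight $\mathfrak{b}$-modules with
integral weights.
\end{enumerate}
The categories in (I)--(IV) are semi-simple, while $\mathcal{K}$ and
$\mathcal{N}$ are not.

\begin{theorem}\label{thmA}
For a locally finitary simple transitive $\cC$-module category $\mathcal{M}$,
the following conditions are equivalent.
\begin{enumerate}[$($a$)$]
\item\label{A1} $\mathcal{M}$ is equivalent to a full $\cC$-module subcategory
of $\mathfrak{g}$-mod, for some $\mathfrak{g}$ with $\varphi$ surjective.
\item\label{A2} $\mathcal{M}$ is equivalent to a quotient of a locally finitary
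$\cC$-module subcategory of $\mathfrak{g}$-mod, for some $\mathfrak{g}$ and
$\varphi$.
\item\label{A3} $\mathcal{M}$ has subexponential growth.
\item\label{A4} The type of $\mathcal{M}$ is an affine or an infinite Dynkin
diagram.
\item\label{A5} $\mathcal{M}$ is equivalent to one of the categories
{\rm(I)--(VI)}.
\end{enumerate}
The categories in {\rm(I)--(VI)} are pairwise non-equivalent.
\end{theorem}

No admissibility is assumed. In particular, each of the types $A_\infty$,
$C_\infty$, $D_\infty$ and $T_\infty$ has exactly one realization, and
$\mathcal{N}$ is the only non-semi-simple realization of $A_\infty^\infty$.
Neither $B_\infty$ nor any affine diagram other than $\widetilde{A}_n$,
$\widetilde{D}_n$, $\widetilde{E}_n$ occurs.

For $n\geq0$, let $H_n\subset G$ be the group of upper triangular matrices
whose diagonal entries are roots of $x^n=1$. Thus $H_0$ is the Borel subgroup.
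Let $\mathcal{U}_n$ be the $\cC$-module subcategory of $\Rep(H_n)$ generated
by the trivial module, and set $\mathcal{T}:=\add(\cC\cdot L(-2))$. The next
theorem extends \cite[Theorem~24]{MZ1} from $\sll$ to all Lie algebras, and
from types to equivalence classes.

\begin{theorem}\label{thmB}
Let $\mathfrak{g}$ and $\varphi$ be arbitrary and let $M$ be a simple
$\mathfrak{g}$-module. Then $\add(\cC\cdot M)$ is equivalent to exactly one of
the following $\cC$-module categories:
\begin{itemize}
\item one of the simple transitive categories {\rm(I)--(V)};
\item $\mathcal{U}_n$, for $n\geq1$, which is transitive of type $A_\infty$
but not simple;
\item $\mathcal{T}$, which is not transitive.
\end{itemize}
Each of them occurs for some $\mathfrak{g}$ with $\varphi$ surjective.
\end{theorem}

Our last theorem shows that the growth condition in Theorem~\ref{thmA} cannot
be relaxed to any exponential bound, and that finite generation cannot be
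dropped.

\begin{theorem}\label{thmC}
{\hspace{1mm}}
\begin{enumerate}[$($a$)$]
\item\label{C1} For every $t>1$, there is an admissible locally finitary
simple transitive $\cC$-module category, not in the list {\rm(I)--(VI)}, in
which $F_kX$ has $O(t^k)$ indecomposable summands, for each object $X$.
\item\label{C2} For every finite dimensional Frobenius algebra, the category
of its finite dimensional projective modules admits the structure of a simple
transitive $\cC$-module category.
\item\label{C3} There is a ten-dimensional $\mathfrak{g}$, with $\varphi$
surjective, such that every locally finitary $\cC$-module category of the form
$\add(\cC\cdot X)$ is equivalent to a full $\cC$-module subcategory of the
category of all $\mathfrak{g}$-modules.
\end{enumerate}
\end{theorem}

We now indicate what is taken from earlier work. Dynkin diagrams appear for
based modules over the Grothendieck ring of $\cC$ in \cite[Theorem~4.1]{EK},
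which relies on the method of subadditive functions \cite{HPR}. There the
action is assumed to be symmetrizable. Here this has to be proved, and it fails
for the categories constructed for Theorem~\ref{thmC}\eqref{C1}. Semi-simple
module categories are described by bilinear forms in \cite{EO}, see also
\cite{Bi} for rank one and \cite{Wa,DY} for the unitary case.
Section~\ref{s5} is an application of \cite{EO}, and our weights are the edge
parameters of \cite{EO,DY}, adapted to non-semi-simple categories. The
categories (II), (III), (V), (VI), $\mathcal{T}$ and the infinite rank types in
(I) are realized in \cite{MZ1}, and comparing tops and socles by adjunction is
an idea used there. The main new points are the trichotomy of
Section~\ref{s4}, the uniqueness results of Sections~\ref{s6} and \ref{s7},
and the examples of Section~\ref{s9}.

\subsection{Structure of the paper}\label{s1.3}

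Section~\ref{s2} collects preliminaries and Section~\ref{s3} realizes all
categories in our lists. Section~\ref{s4} shows that the action of $L(1)$ on
simple objects follows one of three patterns. These are studied in
Sections~\ref{s5}, \ref{s6} and \ref{s7}. Theorems~\ref{thmA} and \ref{thmB}
are proved in Section~\ref{s8}, and Theorem~\ref{thmC} in Section~\ref{s9}.

\section{The monoidal category $\cC$ and its module categories}\label{s2}

\subsection{Preliminaries}\label{s2.1}

All categories and functors are $\C$-linear. We write $VX$ for the action of
$V\in\cC$ on $X$, and set $F:=F_1$ and $F_k:=0$, for $k<0$. Thus
$FF_k\cong F_kF\cong F_{k+1}\oplus F_{k-1}$, for $k\geq0$. The symbol $\add$
means closure under finite direct sums and direct summands.

Let $\mathtt{c}=(h+1)^2+4fe$ and $U_\theta:=U(\sll)/(\mathtt{c}-\theta)$. As
an adjoint module, $U_\theta\cong\bigoplus_{k\geq0}L(2k)$. The algebra $U_0$
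is simple, and the only non-zero proper ideal of $U_1$ is generated by $\sll$,
see \cite[Chapter~4]{Maz}. For an algebra $A$ and a linear map
$\iota:\sll\to A$, put
\begin{equation}\label{eq-y}
y_\iota:=\left(\begin{array}{cc}1+\iota(h)&2\iota(f)\\
2\iota(e)&1-\iota(h)\end{array}\right).
\end{equation}
Squaring this matrix shows that $y_\iota^2=\theta$ if and only if $\iota$
extends to a homomorphism $U_\theta\to A$. In particular, for a
$U_\theta$-module $Y$, we get an $\sll$-endomorphism $y_Y$ of $L(1)\otimes Y$
with $y_Y^2=\theta$.

\subsection{Self-adjunction and the partial trace}\label{s2.2}

The invariant symplectic form on $L(1)$ gives a unit $\coev:\mathrm{Id}\to FF$
and a counit $\ev:FF\to\mathrm{Id}$ which make $F$ adjoint to itself and
satisfy $\ev\circ\coev=-2$. Conversely, $\cC$-module structures on an additive
idempotent split category are the same thing as triples $(F,\coev,\ev)$ with
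these properties, see \cite[Theorem~2.1 and Remark~2.2]{EO}.

For $u:Y\to FX$ and $p:FX\to Y$, set $u^\flat:=\ev_X\circ F(u):FY\to X$ and
$p^\sharp:=F(p)\circ\coev_X:X\to FY$. The operations $\flat$ and $\sharp$ are
mutually inverse. The {\em partial trace} of $a\in\End(FX)$ is
$\tr(a):=-\ev_X\circ F(a)\circ\coev_X\in\End(X)$. For modules over a group or a
Lie algebra, this is the usual trace over $L(1)$. We have
\begin{equation}\label{eq-tr}
\tr(\id)=2,\qquad \tr(up)=-u^\flat p^\sharp,\qquad
\tr(p^\sharp u^\flat)=-pu.
\end{equation}

\subsection{Locally finitary module categories}\label{s2.3}

We use the terminology of \cite{MM,MZ1}. A $\cC$-module category
$\mathcal{M}\neq0$ is {\em locally finitary} if it is additive and idempotent
split, has finite dimensional morphism spaces, and has at most countably many
indecomposables $X_i$, $i\in I$, up to isomorphism. It is {\em transitive} if
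$\mathcal{M}=\add(\cC\cdot X)$, for every $X\neq0$. It is {\em simple
transitive} if it has no non-zero proper $\cC$-stable ideals. The latter
property implies the former, and they are equivalent for semi-simple
$\mathcal{M}$. The {\em type} of $\mathcal{M}$ is the graph with adjacency
matrix $[F]=(m_{ij})$, where $m_{ij}$ is the multiplicity of $X_i$ in $FX_j$.

The following is a standard Perron-Frobenius argument, cf.
\cite[Chapter~6]{Se}.

\begin{lemma}\label{lem-pf}
If $\mathcal{M}$ is locally finitary, transitive and of subexponential growth,
then there are real numbers $d_i>0$ such that
\begin{equation}\label{eq-d}
\sum_{j\in I}m_{ij}d_j\leq 2d_i,\quad\text{ for all }i\in I.
\end{equation}
\end{lemma}

\begin{proof}
Let $X_o$ be the object in the definition of growth. The multiplicity of
$L(k)$ in $L(1)^{\otimes n}$ is at most the multiplicity of the weight $k$.
Hence $([F]^n)_{oo}=O((t+t^{-1})^n)$, for all $t>1$. For $2<r\leq3$, put
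$g_i(r):=\sum_{n\geq0}r^{-n}([F]^n)_{io}$. Then $1\leq g_o(r)<\infty$ and
$\sum_jm_{ij}g_j(r)\leq rg_i(r)$, so $([F]^n)_{ij}g_j(r)\leq3^ng_i(r)$. By
transitivity, for each $i$, the ratio $g_i(r)/g_o(r)$ stays in a compact subset
of $(0,\infty)$. Choose a sequence $r\to2$ along which all these ratios
converge. The limits satisfy \eqref{eq-d}, by Fatou's lemma.
\end{proof}

\subsection{Internal hom}\label{s2.4}

For objects $X,Y$ of a $\cC$-module category, let $\iHom(X,Y)$ be the rational
$G$-module defined by $\Hom_G(V,\iHom(X,Y))\cong\Hom(VX,Y)$, cf.
\cite[Section~7.9]{EGNO}. Sending $a:VY\to Z$ and $b:V'X\to Y$ to
$a\circ V(b)$ defines an associative equivariant multiplication
$\iHom(Y,Z)\otimes\iHom(X,Y)\to\iHom(X,Z)$. We have
\begin{equation}\label{eq-ihom}
\Hom(VX,V'Y)\cong\big(\Hom_\C(V,V')\otimes\iHom(X,Y)\big)^G.
\end{equation}
Here composition becomes matrix multiplication and $\tr$ becomes the matrix
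trace. Hence the internal homs between objects of some family, with their
multiplication, determine the idempotent split $\cC$-module category generated
by this family. In particular, $\add(\cC\cdot X)$ is determined by the
$G$-algebra $\iEnd(X)$.

\subsection{Bernstein multiplicity}\label{s2.5}

Let $Y$ be a $\mathfrak{g}$-module of Gelfand-Kirillov dimension at most
$\delta$, generated by a finite dimensional subspace $Y_0$. Let
$U_{\leq k}(\mathfrak{g})$ be the PBW filtration. Then
$\mathbf{e}_\delta(Y):=\lim_k\delta!\,k^{-\delta}\dim U_{\leq k}(\mathfrak{g})Y_0$
is a non-negative integer which does not depend on $Y_0$. It is additive in
short exact sequences, and it vanishes exactly when the dimension of $Y$ is
less than $\delta$, see \cite[Chapter~7]{KL}. Since
$U_{\leq k}(\mathfrak{g})(V\otimes Y_0)=V\otimes U_{\leq k}(\mathfrak{g})Y_0$,
we have
\begin{equation}\label{eq-e}
\mathbf{e}_\delta(V\otimes Y)=\dim(V)\,\mathbf{e}_\delta(Y),
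\quad\text{ for }V\in\cC.
\end{equation}

\section{Realizations}\label{s3}

\subsection{Making $\varphi$ surjective}\label{s3.1}

The next lemma uses induction from the stabilizer of a character of an abelian
ideal, a classical construction, cf. \cite{Bl}.

\begin{lemma}\label{lem-ind}
Let $K\to G$ be a homomorphism of linear algebraic groups and
$\mathfrak{k}:=\mathrm{Lie}(K)$. Then there are $\mathfrak{g}$, with $\varphi$
surjective, and a fully faithful $\cC$-module functor from $\mathfrak{k}$-mod
to $\mathfrak{g}$-mod which sends simple modules to simple modules.
\end{lemma}

\begin{proof}
Embed $K$ into some $G\times GL_n$, using the given map as the first
component. By Chevalley's theorem, $\mathfrak{k}$ is the stabilizer of a line
$\C\xi$ in a finite dimensional $(\sll\oplus\mathfrak{gl}_n)$-module $E$. Put
$\mathfrak{l}:=\sll\oplus\mathfrak{gl}_n\oplus\C$, where the last summand acts
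on $E$ by scalars. The annihilator $\mathfrak{l}_\xi$ of $\xi$ projects
isomorphically onto $\mathfrak{k}$. Let
$\mathfrak{g}:=\mathfrak{l}\ltimes E^*$ and let $\varphi$ be the projection
onto $\sll$. Extend a $\mathfrak{k}$-module $Y$ to
$\mathfrak{p}:=\mathfrak{l}_\xi\ltimes E^*$ by letting $w\in E^*$ act as
$w(\xi)$, and send $Y$ to $U(\mathfrak{g})\otimes_{U(\mathfrak{p})}Y$. By the
tensor identity, this is a $\cC$-module functor.

The PBW filtration of the induced module has associated graded
$S(\mathfrak{l}/\mathfrak{l}_\xi)\otimes Y$. The operator $w-w(\xi)$ lowers
this filtration by one and induces the derivation along the linear form
$x\mapsto w(x\xi)$. All linear forms on $\mathfrak{l}/\mathfrak{l}_\xi$ arise
in this way. Hence the joint kernel of these operators is $1\otimes Y$, and it
meets every non-zero submodule. Both remaining claims follow.
\end{proof}

\subsection{Subgroups}\label{s3.2}

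Let either $K=G$ and $H$ be reductive, or $K=H_0$ and $H=H_n$ with $n\geq1$.
In both cases $K$ is connected and $K/H$ is affine. Choose a finite dimensional
$K$-submodule $E$ which generates the algebra $R:=\C[K/H]$. The Lie algebra
$\mathrm{Lie}(K)\ltimes E$ of the group $K\ltimes E$ acts on $R$, with $E$
acting by multiplication. Its submodules in $R$ are the $K$-stable ideals, so
$R$ is simple. Homomorphisms $V\otimes R\to V'\otimes R$ are morphisms of
homogeneous vector bundles on $K/H$. Thus taking the fiber over the base point
identifies them with $\Hom_H(V,V')$. Consequently, $\add(\cC\cdot R)$ is
equivalent to $\Rep(H)$ in the first case and to $\mathcal{U}_n$ in the second.

\subsection{Modules over $\sll$}\label{s3.3}

The categories $\mathcal{V}(\lambda)$ and $\mathcal{K}$ are simple transitive
of the stated types by \cite[Propositions~10 and 16]{MZ1}. We define
$\mathcal{W}$ as the category generated by the simple Whittaker module
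$U_{1/4}/U_{1/4}(e-1)$. It is semi-simple of type $T_\infty$, see
\cite[Proposition~21]{MZ1}. We will also use that $L(1)\otimes L(-1)$ is
indecomposable with two-dimensional endomorphism algebra and that
$L(1)\otimes L(-2)\cong L(-1)\oplus L(-3)$, see \cite[Subsection~4.2]{MZ1}.
The category $\mathcal{T}$ contains $\mathcal{K}$ properly, so it is not
transitive.

\subsection{Modules over the Borel subalgebra}\label{s3.4}

For $i\in\Z$, let $\C_i$ be the one-dimensional $\mathfrak{b}$-module of weight
$i$ and set $N(i):=U(\mathfrak{b})/U(\mathfrak{b})(h-i)$. The category
$\mathcal{N}$ is the additive closure of all $N(i)$. It is simple transitive of
type $A_\infty^\infty$ by \cite[Proposition~14]{MZ1}.

Next, consider the $\mathfrak{b}$-modules
\begin{displaymath}
J_1:=\C[h],\ \text{ with }e\cdot g(h)=g(h-2);\qquad
J_2:=\C[t^{\pm1}],\ \text{ with }e=t,\ h=2t\partial_t+t^{-1},
\end{displaymath}
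and set $\mathcal{J}_s:=\add(\cC\cdot J_s)$. The category $\mathcal{J}_1$
corresponds to the Jordanian fiber functor on $\cC$. For the relation between
such fiber functors and Whittaker modules, cf. \cite{Ka}.

\begin{lemma}\label{lem-jor}
For $s=1,2$, the module $J_s$ is simple and $\mathcal{J}_s$ is semi-simple of
type $\widetilde{A}_{s-1}$. Moreover, $FJ_s$ has a nilpotent endomorphism with
non-zero partial trace.
\end{lemma}

\begin{proof}
A submodule of $J_1$ is a shift-invariant ideal, so $J_1$ is simple. A non-zero
submodule of $J_2$ meets $\C[t]$ in an ideal $(g)\neq0$. As $g$ divides
$ehg=2t^2g'+g$, it is a monomial. Applying $e$ and $h$, we obtain all
monomials, so $J_2$ is simple.

Let $J$ be any $\mathfrak{b}$-module on which $e$ is invertible. Then $e$ gives
an isomorphism $\C_1\otimes J\cong\C_{-1}\otimes J$. Let $v_\pm$ be a weight
basis of $L(1)$ with $ev_-=v_+$. The map
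$u\mapsto v_-\otimes u+\frac12v_+\otimes e^{-1}hu$ splits the projection
$L(1)\otimes J\tto\C_{-1}\otimes J$. Hence $FJ\cong(\C_1\otimes J)^{\oplus2}$
and $\C_2\otimes J\cong J$. The shift $g(h)\mapsto g(h+1)$ shows that
$\C_1\otimes J_1\cong J_1$. An isomorphism $J_2\to\C_1\otimes J_2$ would be
multiplication by some $ct^k$ with $2k+1=0$, so there is none. This gives the
types. Finally, $f:=-\frac14(h+1)^2e^{-1}$ makes $J$ a $U_0$-module, and the
endomorphism $y_J$ satisfies $y_J^2=0$ and $\tr(y_J)=2$.
\end{proof}

\subsection{Statement}\label{s3.5}

Combining Subsections~\ref{s3.2}--\ref{s3.4} with Lemma~\ref{lem-ind}, we get:

\begin{proposition}\label{prop-real}
Each of the categories {\rm(I)--(VI)}, $\mathcal{T}$ and $\mathcal{U}_n$, for
$n\geq1$, is equivalent to a full $\cC$-module subcategory of
$\mathfrak{g}$-mod, for some $\mathfrak{g}$ with $\varphi$ surjective. Except
for $\mathcal{N}$, this subcategory can be chosen to be generated by a simple
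module.
\end{proposition}

\section{Combinatorics of the action on simple objects}\label{s4}

\subsection{Setup}\label{s4.1}

Let $\mathcal{A}$ be an abelian $\cC$-module category with simple objects
$S_i$, $i\in I$, up to isomorphism. Each $F_k$ is self-adjoint and hence exact.
Let $[Y:S_j]$ be the supremum of the number of subquotients isomorphic to $S_j$
in finite filtrations of $Y$. It is additive in short exact sequences. Put
$m_{ij}:=[FS_i:S_j]$. We call $\mathcal{A}$ {\em tempered} provided that
\begin{itemize}
\item every non-zero object has a simple subquotient;
\item every non-zero direct summand of each $FS_i$ has a simple subobject and a
simple quotient;
\item there are real numbers $d_i>0$ satisfying \eqref{eq-d}.
\end{itemize}
By the first condition, $Y$ has length $\sum_j[Y:S_j]$ whenever this sum is
finite.

Let $\mathcal{A}$ be tempered. We write $i\sim j$, and call $i$ and $j$
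{\em neighbors}, if $S_j$ is a subobject or a quotient of $FS_i$. By
adjunction, this relation is symmetric. Thus $i\sim j$ implies
$m_{ij},m_{ji}\geq1$, and hence $d_i\leq2d_j$. By \eqref{eq-d}, each $i$ has at
most four neighbors. Note that, a priori, $m_{ij}>0$ does not imply $i\sim j$.

Fix $o\in I$ with $\End(S_o)=\C$ and let $\Gamma$ be the connected component of
$o$ in the graph $(I,\sim)$. Then $\End(S_j)=\C$, for all $j\in\Gamma$. Indeed,
let $\End(S_i)=\C$ and $j\sim i$. By adjunction, both $\Hom(S_j,FS_i)$ and
$\Hom(FS_i,S_j)$ have dimension at most $m_{ji}<\infty$. One of them is a
non-zero module over the division algebra $\End(S_j)$, which is therefore $\C$.

We keep this setup until the end of Section~\ref{s7}.

\subsection{Two sources of examples}\label{s4.2}

Let $\mathcal{M}$ be a locally finitary $\cC$-module category. Denote by
$\widehat{\mathcal{M}}$ the abelian category of contravariant functors from
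$\mathcal{M}$ to finite dimensional vector spaces, with the action
$(VY)(X):=Y(V^*X)$. The Yoneda embedding $X\mapsto P_X:=\mathcal{M}({}_-,X)$ is
a $\cC$-module functor. The simple objects $S_i$ are the tops of the projective
objects $P_i:=P_{X_i}$. We have $\End(S_i)=\C$ and
\begin{displaymath}
[Y:S_i]=\dim Y(X_i)=\dim\Hom(P_i,Y).
\end{displaymath}
In particular, $[FS_i:S_j]=\dim S_i(FX_j)$ is the multiplicity of $X_i$ in
$FX_j$, so our two definitions of $m_{ij}$ agree.

\begin{lemma}\label{lem-ex1}
If there are $d_i>0$ satisfying \eqref{eq-d}, then $\widehat{\mathcal{M}}$ is
tempered.
\end{lemma}

\begin{proof}
Every non-zero quotient of $P_X$ has a simple quotient. Dually, every non-zero
subobject of $\mathcal{M}(X,{}_-)^*$ has a simple subobject. Each non-zero
object receives a non-zero map from some $P_i$, which gives the first
condition. The object $FS_i$ is a quotient of $P_{FX_i}$ and embeds into
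$F(\mathcal{M}(X_i,{}_-)^*)\cong\mathcal{M}(FX_i,{}_-)^*$. This gives the
second condition.
\end{proof}

\begin{lemma}\label{lem-ex2}
For a simple $\mathfrak{g}$-module $M$, there are a tempered $\mathcal{A}$ and
a simple object $S_o\in\mathcal{A}$, with $\End(S_o)=\C$, such that
$\add(\cC\cdot M)\simeq\add(\cC\cdot S_o)$.
\end{lemma}

\begin{proof}
Let $\delta$ be the Gelfand-Kirillov dimension of $M$. Call a module
{\em small} if its dimension is less than $\delta$. Let $\mathcal{A}$ be the
Serre quotient of the category of finitely generated modules of dimension at
most $\delta$ by the small modules. By Subsection~\ref{s2.5}, $\cC$ acts on
$\mathcal{A}$, all objects of $\mathcal{A}$ have finite length, and
$d_i:=\mathbf{e}_\delta(S_i)$ satisfies \eqref{eq-d}. The image $S_o$ of $M$ is
simple.

If $Z$ is small, then so is $V^*\otimes Z$. By adjunction and simplicity of
$M$, there are no non-zero maps between $V\otimes M$ and $Z$, in either
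direction. Hence the quotient functor is fully faithful on $\add(\cC\cdot M)$.
Finally, $\End(M)=\C$ by \cite[Proposition~2.6.8]{Di}.
\end{proof}

\subsection{Weights}\label{s4.3}

For $i,j\in\Gamma$, we call the ordered pair $(i,j)$ {\em split} if the spaces
$\Hom(S_j,FS_i)$ and $\Hom(FS_i,S_j)$ are one-dimensional and contain elements
$u$ and $p$ with $pu=1$. The idempotent $up$ is then unique, and we define the
{\em weight} $w_{ij}:=\tr(up)\in\C$.

\begin{lemma}\label{lem-w}
{\hspace{1mm}}
\begin{enumerate}[$($a$)$]
\item\label{w1} Let $(i,j)$ be split. Then $(j,i)$ is split if and only if
$w_{ij}\neq0$, and in that case $w_{ij}w_{ji}=1$.
\item\label{w2} If $i\sim i$ and $m_{ii}=1$, then $(i,i)$ is split and
$w_{ii}=-1$.
\item\label{w3} Assume that $(i,k)$ is split for all $k\sim i$, except possibly
for one neighbor $j$ with $m_{ij}=1$. Then $(i,k)$ is split for all $k\sim i$,
and we have $FS_i\cong\bigoplus_{k\sim i}S_k$ and $\sum_{k\sim i}w_{ik}=2$.
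\end{enumerate}
\end{lemma}

\begin{proof}
The spaces $\Hom(S_i,FS_j)$ and $\Hom(FS_j,S_i)$ are spanned by $p^\sharp$ and
$u^\flat$. Hence Claim~\eqref{w1} follows from \eqref{eq-tr}. In
Claim~\eqref{w2}, adjunction gives a non-zero $u:S_i\to FS_i$. As $m_{ii}=1$,
both morphism spaces are one-dimensional and $u^\flat u\neq0$. Now apply
\eqref{eq-tr} with $p=u^\flat$.

In Claim~\eqref{w3}, write $FS_i\cong Q\oplus\bigoplus_kS_k$, where $k$ runs
over the neighbors for which $(i,k)$ is split. None of these $S_k$ is a
subobject or a quotient of $Q$. If $Q\neq0$, temperedness forces $S_j$ to be
both a subobject and a quotient of $Q$, with $(i,j)$ not split. This
contradicts $m_{ij}=1$. So $Q=0$, and the claim follows from $\tr(\id)=2$.
\end{proof}

\subsection{Lines}\label{s4.4}

A {\em line} is a map $\gamma:\Z\to\Gamma$ such that
$m_{\gamma(k),j}\geq\delta_{j,\gamma(k-1)}+\delta_{j,\gamma(k+1)}$, for all
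$k\in\Z$ and $j\in I$.

\begin{lemma}\label{lem-line}
If $\gamma$ is a line, then $\gamma$ is surjective and each $FS_{\gamma(k)}$
has length two, with composition factors $S_{\gamma(k-1)}$ and
$S_{\gamma(k+1)}$.
\end{lemma}

\begin{proof}
By \eqref{eq-d}, the positive function $k\mapsto d_{\gamma(k)}$ on $\Z$ is
concave, hence constant. Therefore all inequalities in the definition of a line
are equalities. In particular, the image of $\gamma$ is closed under taking
neighbors.
\end{proof}

\begin{lemma}\label{lem-tree}
If there is no line, then $\Gamma$ is one of the trees $\widetilde{D}_n$,
$\widetilde{E}_6$, $\widetilde{E}_7$, $\widetilde{E}_8$, $A_\infty$,
$D_\infty$, we have $FS_i\cong\bigoplus_{k\sim i}S_k$, for all $i\in\Gamma$,
and the weights depend only on the tree.
\end{lemma}

\begin{proof}
A vertex with $m_{ii}\geq2$, a cycle of length at least three or a doubly
infinite path would give a line. Thus $m_{ii}\leq1$ and, ignoring loops,
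$\Gamma$ is a locally finite tree with at most one end. For an edge $\{i,j\}$,
let $\Gamma(i,j)$ be the component of $i$ after this edge is removed. Call
$(i,j)$ {\em heavy} if $m_{ij}\geq2$.

Suppose that $\Gamma$ is infinite. For $i\in\Gamma$, let $i=j_0,j_1,\dots$ be
the unique ray which starts at $i$, and call $j_1$ the {\em parent} of $i$. If
$(i,j_1)$ were heavy, then $k\mapsto j_{|k|}$ would be a line. If $i$ had a
loop, then $\dots,j_1,j_0,j_0,j_1,\dots$ would be a line. So neither happens.

Suppose that $\Gamma$ is finite. If $(i,j)$ and $(i',j')$ are heavy and
$\Gamma(i,j)\cap\Gamma(i',j')=\varnothing$, then the path from $i$ to $i'$
starts with $i,j$ and ends with $j',i'$. Running back and forth along it gives
a line. Hence the subtrees $\Gamma(i,j)$, for heavy $(i,j)$, meet pairwise. By
the Helly property of subtrees, they have a common vertex $r$, which we take as
the root. The {\em parent} of $i\neq r$ is the next vertex on the path to $r$.

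In both cases, each vertex has finitely many descendants, and $m_{ij}=1$
whenever $j$ is the parent of $i$. Call $i$ {\em balanced} if it has no loop
and $\sum_{k\sim i}d_k=2d_i$. Let $j$ be the parent of $i$. We prove, by
induction on the number of descendants, that $FS_i\cong\bigoplus_{k\sim i}S_k$
and that $w_{ij}$ is real with $w_{ij}\geq d_j/d_i$, where equality forces $i$
and all its descendants to be balanced.

For a child $k$ of $i$, induction gives $w_{ki}\geq d_i/d_k>0$. By
Lemma~\ref{lem-w}\eqref{w1}, the pair $(i,k)$ is split and
$0<w_{ik}\leq d_k/d_i$. If $i\sim i$, then $(i,i)$ is split and
$w_{ii}=-1<d_i/d_i$. Now Lemma~\ref{lem-w}\eqref{w3} gives the decomposition of
$FS_i$ and
\begin{equation}\label{eq-rec}
w_{ij}=2-\sum_{k\sim i,\,k\neq j}w_{ik}\ \geq\
2-\sum_{k\sim i,\,k\neq j}\frac{d_k}{d_i}\ \geq\ \frac{d_j}{d_i}.
\end{equation}
The statement about equality follows as well, completing the induction.

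If $\Gamma$ is finite, the same argument at the root gives
$FS_r\cong\bigoplus_{k\sim r}S_k$ and
$2=\sum_kw_{rk}\leq\sum_kd_k/d_r\leq2$. So all vertices are balanced and
$w_{ij}=d_j/d_i$. Thus $\Gamma$ is a tree of spectral radius $2$ with
Perron-Frobenius vector $(d_i)$. By \cite{Sm}, such a tree is $\widetilde{D}_n$
or $\widetilde{E}_n$. If $\Gamma$ is infinite, then \eqref{eq-d} shows that all
its finite subtrees have spectral radius less than $2$. By \cite{Sm}, they are
of type $ADE$, so $\Gamma$ is $A_\infty$ or $D_\infty$. Here the weights are
determined recursively by the equality in \eqref{eq-rec} and
$w_{ij}w_{ji}=1$.
\end{proof}

\subsection{Statement}\label{s4.5}

\begin{proposition}\label{prop-tri}
For $i\in\Gamma$, the object $FS_i$ has finite length and all its composition
factors are indexed by $\Gamma$. Moreover, one of the following holds.
\begin{itemize}
\item[(S)] All $FS_i$, for $i\in\Gamma$, are semi-simple.
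\item[(C)] We can identify $\Gamma$ with $\Z_{\geq0}$ so that $FS_0$ is a
non-split extension of $S_1$ by $S_1$ and $FS_k\cong S_{k-1}\oplus S_{k+1}$,
with $w_{k,k\pm1}=1\pm\frac1k$, for $k\geq1$.
\item[(U)] We can identify $\Gamma$ with $\Z/n\Z$, for some $n\geq0$, so that
each $FS_i$ is uniserial of length two with socle $S_{i+1}$ and top $S_{i-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
If there is no line, we are in Case~(S), by Lemma~\ref{lem-tree}. Otherwise, by
Lemma~\ref{lem-line}, each $FS_i$ has length two, so it is either semi-simple
or uniserial.

Assume that all $FS_i$ are uniserial. By adjunction, $S_j$ is the socle of
$FS_i$ if and only if $S_i$ is the top of $FS_j$. Thus taking the socle and
taking the top define mutually inverse permutations of $\Gamma$. As $\Gamma$ is
connected, we are in Case~(U).

It remains to consider neighbors $i_0\sim i_1$ with $FS_{i_0}$ uniserial and
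$FS_{i_1}$ semi-simple. Then $S_{i_0}$ is a summand of $FS_{i_1}$. By
adjunction, $S_{i_1}$ is both the top and the socle of $FS_{i_0}$. So
$(i_1,i_0)$ is split while $(i_0,i_1)$ is not, and $w_{i_1i_0}=0$ by
Lemma~\ref{lem-w}\eqref{w1}. Suppose that $(i_k,i_{k-1})$ is split of weight
$1-\frac1k$. Then $FS_{i_k}\cong S_{i_{k-1}}\oplus S_{i_{k+1}}$, for some
$i_{k+1}\neq i_{k-1}$, and $w_{i_ki_{k+1}}=1+\frac1k\neq0$. Hence
$(i_{k+1},i_k)$ is split of weight $1-\frac1{k+1}$, and we can continue. The
vertices $i_k$, for $k\geq1$, have different sets of weights, and they differ
from $i_0$ because $FS_{i_k}$ is semi-simple. All $i_k$ together exhaust
$\Gamma$, so we are in Case~(C).
\end{proof}

\section{The semi-simple case}\label{s5}

\subsection{Bilinear forms}\label{s5.1}

In Case~(S), the category $\add(\cC\cdot S_o)$ is semi-simple with simple
objects $S_i$, $i\in\Gamma$. We recall its description from
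\cite[Theorem~2.5]{EO}. The argument there applies equally to infinite
$\Gamma$, as each $FS_i$ has finite length. The functor $F$ is given by the
spaces $V_{ij}:=\Hom(S_j,FS_i)$. The counit is given by the non-degenerate
pairings
\begin{displaymath}
\beta_{ij}:V_{ij}\times V_{ji}\to\C,\qquad\beta_{ij}(u,v):=u^\flat v,
\end{displaymath}
and it determines the unit. By Subsection~\ref{s2.2}, the module category is
determined by these data.

Define $Q_{ij}\in GL(V_{ij})$ by $\beta_{ji}(v,Q_{ij}u)=-\beta_{ij}(u,v)$. Then
$Q_{ji}$ is the inverse transpose of $Q_{ij}$. The conjugacy class of $Q_{ij}$
determines the pair $(\beta_{ij},\beta_{ji})$ up to isomorphism. This is clear
for $i\neq j$, and for $i=j$ it is the classification of non-degenerate
bilinear forms, see the proof of \cite[Theorem~3.5]{EO}. So the graph and the
conjugacy classes of the $Q_{ij}$ form a complete invariant of the module
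category. If $a\in\End(FS_i)$ induces the operators $a_j$ on the spaces
$V_{ij}$, then \eqref{eq-tr} gives
\begin{equation}\label{eq-Q}
\tr(a)=\sum_j\mathrm{Tr}(Q_{ij}a_j).
\end{equation}
In particular, $Q_{ij}=w_{ij}$ whenever $m_{ij}=1$.

\subsection{Statement}\label{s5.2}

\begin{proposition}\label{prop-S}
In Case~{\rm(S)}, the category $\add(\cC\cdot S_o)$ is equivalent to exactly
one of the categories {\rm(I)--(IV)}.
\end{proposition}

\begin{proof}
Each category in (I)--(IV) is itself tempered and falls under Case~(S), so it
is enough to compare invariants. If there is no line, then, by
Lemma~\ref{lem-tree}, there is at most one category for each of the trees listed
there. By the McKay correspondence \cite{Mc}, cf. \cite[Section~2]{EK}, each of
these trees is the type of $\Rep(H)$, for a unique, up to conjugacy, reductive
subgroup $H$, and these are precisely the non-abelian ones.

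Now let $\gamma$ be a line. The matrix $(m_{ij})$ is symmetric with row sums
$2$. Suppose that some $m_{ij}=2$. Then the type is $\widetilde{A}_0$ or
$\widetilde{A}_1$. By \eqref{eq-Q}, both $Q_{ij}$ and its inverse have trace
$2$, so $Q_{ij}$ is unipotent. This leaves two possibilities in each type. We
have $Q_{ij}=1$ exactly when $\tr$ vanishes on nilpotent endomorphisms. This
holds for $\Rep(H)$ with $|H|\leq2$, and it fails for $\mathcal{J}_1$ and
$\mathcal{J}_2$, by Lemma~\ref{lem-jor}.

Otherwise, $\Gamma$ is a cycle of length at least three, $A_\infty^\infty$,
$T_\infty$, or a finite path with a loop at each end. By Lemma~\ref{lem-w}, the
numbers $x_k:=w_{\gamma(k),\gamma(k+1)}$ satisfy $x_k+x_{k-1}^{-1}=2$. If some
$x_k=1$, then all $x_k=1$. In this case there are no loops, as loops have
weight $-1$, and we get $\Rep(H)$, where $H$ is cyclic of order at least three
or a maximal torus.

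If no $x_k$ equals $1$, then $(x_k-1)^{-1}=(x_{k-1}-1)^{-1}+1$. Hence
$x_k=1+(\nu+k)^{-1}$, for some $\nu\in\C\setminus\Z$. These numbers are
pairwise different, so $\Gamma$ is infinite. In type $T_\infty$, the weight of
the loop determines all weights, and we get $\mathcal{W}$. In type
$A_\infty^\infty$, the weights at $\gamma(k)$ are $1\pm(\nu+k)^{-1}$, so the
class of $\nu$ modulo $\Z$ and sign is a complete invariant. For
$Y=L(\lambda)$, the idempotents $\frac12(1\pm(\lambda+1)^{-1}y_Y)$ have partial
traces $1\pm(\lambda+1)^{-1}$. So we get $\mathcal{V}(\nu-1)$. This also
recovers \cite[Proposition~11]{MZ1}.
\end{proof}

\section{Uniqueness in type $C_\infty$}\label{s6}

\subsection{Recognizing primitive quotients}\label{s6.1}

\begin{lemma}\label{lem-U}
Let $X$ be an object of a $\cC$-module category such that
$\dim\Hom(F_kX,X)$ is at most $1$, for even $k$, and is $0$, for odd $k$.
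Assume that there is a non-scalar $y\in\End(FX)$ with $\tr(y)=2$ and
$y^2=\theta\in\{0,1\}$. Then $\iEnd(X)\cong U_\theta$ as $G$-algebras.
\end{lemma}

\begin{proof}
Put $A:=\iEnd(X)$. By \eqref{eq-ihom}, $y-1$ is a non-zero element of
$(\sll\otimes A)^G$. Hence $y=y_\iota$, see \eqref{eq-y}, for a non-zero
equivariant map $\iota:\sll\to A$. As $y^2=\theta$, this map extends to an
equivariant algebra homomorphism $U_\theta\to A$. It is injective, since every
non-zero ideal of $U_\theta$ contains $\sll$. It is surjective, since each
$L(2k)$ occurs in $U_\theta$.
\end{proof}

\subsection{Statement}\label{s6.2}

\begin{proposition}\label{prop-C}
In Case~{\rm(C)}, we have $\add(\cC\cdot S_0)\simeq\mathcal{K}$ and
$\add(\cC\cdot S_k)\simeq\mathcal{T}$, for $k\geq1$. Moreover,
$\dim\Hom(VS_0,S_0)=[VS_0:S_0]$, for all $V\in\cC$.
\end{proposition}

\begin{proof}
By induction on $k$, the composition factors of $F_kS_0$ are the $S_{|k-2a|}$,
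for $0\leq a\leq k$. So $[F_kS_0:S_0]$ is $1$ for even $k$ and $0$ for odd $k$.
Take non-zero $u:S_1\to FS_0$ and $p:FS_0\to S_1$. Then $pu=0$, while
$\tr(up)=-u^\flat p^\sharp\neq0$, because $(1,0)$ is split. Lemma~\ref{lem-U},
applied to a multiple of $up$, gives $\iEnd(S_0)\cong U_0$. This also proves
the last claim.

Induction and the Krull-Schmidt theorem give
$F_kS_1\cong S_{k+1}\oplus F_{k-1}S_0$, for $k\geq0$. Hence, for $k\geq1$,
\begin{displaymath}
\Hom(F_kS_1,S_1)\cong\Hom(F_{k-1}S_0,S_1)\cong\Hom(S_0,F_{k-1}S_1)
\cong\Hom(S_0,F_{k-2}S_0).
\end{displaymath}
So $S_1$ satisfies the bounds in Lemma~\ref{lem-U}. Let $y$ act on
$FS_1\cong S_0\oplus S_2$ as $-1$ on $S_0$ and as $1$ on $S_2$. Then $y^2=1$
and $\tr(y)=w_{12}-w_{10}=2$. Therefore $\iEnd(S_1)\cong U_1$. Also,
$\add(\cC\cdot S_k)=\add(\cC\cdot S_1)$, for all $k\geq1$.

Thus the two module categories do not depend on $\mathcal{A}$. By
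Subsection~\ref{s3.3}, the category built in Lemma~\ref{lem-ex2} for $M=L(-2)$
falls under Case~(C), with $S_0=L(-1)$ and $S_1=L(-2)$. The claim follows.
\end{proof}

\section{The uniserial case}\label{s7}

\subsection{Internal homs between simple objects}\label{s7.1}

For $i\in\Z/n\Z$, let $\C_i$ be the character of $H_n$ given by the $i$-th
power of the upper left entry. Then $\Rep(H_n)$ is tempered and falls under
Case~(U), with $S_i=\C_i$. Denote by $\mathcal{E}_n$ its $\cC$-module
subcategory generated by all $\C_i$.

\begin{proposition}\label{prop-U}
In Case~{\rm(U)}, the object $F_kS_i$ has length $k+1$ and simple top
$S_{i-k}$. There is a fully faithful $\cC$-module functor
$\Phi:\mathcal{E}_n\to\mathcal{A}$ with $\Phi(\C_i)\cong S_i$. In particular,
$\add(\cC\cdot S_i)\simeq\mathcal{U}_n$, for all $i$.
\end{proposition}

\begin{proof}
By induction, the composition factors of $F_kS_i$ are the $S_{i+k-2a}$, for
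$0\leq a\leq k$. Fix epimorphisms $p_i:FS_i\to S_{i-1}$. The image of
$p_{i+1}^\sharp:S_{i+1}\to FS_i$ is the socle, which $p_i$ kills. So
$p_i\circ F(p_{i+1})\circ\coev=0$. View $p_i$ as a map
$L(1)\to\iHom(S_i,S_{i-1})$. We have just shown that the product of two
consecutive such maps vanishes on $\Lambda^2L(1)$. Therefore the $k$-fold
product factors through a map
\begin{equation}\label{eq-sym}
\mathrm{Sym}^kL(1)=L(k)\longrightarrow\iHom(S_i,S_{i-k}).
\end{equation}
It is non-zero, as it comes from a composition of epimorphisms. By
construction, the maps \eqref{eq-sym} are compatible with the multiplication in
the symmetric algebra.

Put $r_k(i,j):=\dim\Hom(F_kS_i,S_j)$. We claim that $r_k(i,j)=\delta_{j,i-k}$,
which is clear for $k\leq1$. Applying the exact functor $F_k$ to the
composition series of $FS_i$, we get
\begin{displaymath}
r_{k+1}(i,j)+r_{k-1}(i,j)\leq r_k(i-1,j)+r_k(i+1,j).
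\end{displaymath}
By induction, $r_{k-1}(i,j)=r_k(i+1,j)$, so $r_{k+1}(i,j)\leq\delta_{j,i-k-1}$.
Equality holds thanks to \eqref{eq-sym}.

Thus $\iHom(S_i,S_j)$ is the sum of all $\mathrm{Sym}^kL(1)$ with $k\geq0$ and
$i-k=j$ in $\Z/n\Z$, and the multiplication is that of the symmetric algebra.
This description depends only on $n$, and it applies to $\Rep(H_n)$. The
remaining claims follow from Subsection~\ref{s2.4}.
\end{proof}

In particular, $\mathcal{U}_n$ is of type $A_\infty$, with indecomposables
$F_k\C_0$, and $\mathcal{U}_0\simeq\Rep(G)$. For $n\geq1$, the number $n$ is
the smallest $k>0$ with $\Hom(F_k\C_0,\C_0)\neq0$. So the $\mathcal{U}_n$, for
$n\geq1$, are pairwise non-equivalent and not semi-simple.

\subsection{Recovering the projective objects}\label{s7.2}

\begin{proposition}\label{prop-N}
Let $\mathcal{M}$ be locally finitary and simple transitive. Assume that
$\mathcal{A}=\widehat{\mathcal{M}}$ is tempered and falls under Case~{\rm(U)},
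with $\Gamma=I$. Then $n=0$ and $\mathcal{M}\simeq\mathcal{N}$.
\end{proposition}

\begin{proof}
The object $F_kS_{i+k}$ has length $k+1$ and simple top $S_i$, so it is a
quotient of $P_i$. Hence $P_i$ has infinite length. This is impossible for
finite $I$, so $n=0$.

Put $E_{i,k}:=N(i)/e^{k+1}N(i)\cong L(k)\otimes\C_{i+k}\in\mathcal{E}_0$. The
natural projections $E_{i,k+1}\to E_{i,k}$ commute with the projections onto
$E_{i,0}=\C_i$. Since $\Phi$ is faithful and each $\Phi(E_{i,k})$ has simple
top, their images under $\Phi$ are epimorphisms. So we can choose compatible
epimorphisms $q_{i,k}:P_i\to\Phi(E_{i,k})$. For $E\in\mathcal{E}_0$, they give
an injective natural map
\begin{equation}\label{eq-pro}
\Hom_\mathfrak{b}(N(i),E)=\varinjlim_k\Hom(E_{i,k},E)\longrightarrow
\Hom(P_i,\Phi(E)),\qquad a\mapsto\Phi(a)q_{i,k}.
\end{equation}
The left hand side is the weight space $E_i$, and the right hand side has
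dimension $[\Phi(E):S_i]=\dim E_i$. Hence \eqref{eq-pro} is an isomorphism.

Let $\mathcal{F}$ be the opposite of the category of functors from
$\mathcal{E}_0$ to vector spaces, where $V\in\cC$ acts by precomposition with
$V^*\otimes{}_-$. By adjunction, we have $\cC$-module functors
\begin{displaymath}
\Theta:\mathcal{M}\to\mathcal{F},\ X\mapsto\Hom(P_X,\Phi({}_-)),\qquad
\Theta':\mathcal{N}\to\mathcal{F},\ N\mapsto\Hom_\mathfrak{b}(N,{}_-).
\end{displaymath}
By \eqref{eq-pro}, $\Theta(X_i)\cong\Theta'(N(i))$, so these functors have the
same essential image. By the Yoneda lemma,
\begin{displaymath}
\mathcal{F}\big(\Theta'(N(i)),\Theta'(N(j))\big)\cong
\varprojlim_k\,(E_{j,k})_i\cong N(j)_i\cong\Hom_\mathfrak{b}(N(i),N(j)).
\end{displaymath}
So $\Theta'$ is fully faithful and this space has dimension at most one. If it
is non-zero, then there is a non-zero map $P_i\to\Phi(E_{j,k})$, for some $k$.
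Lifting it along $q_{j,k}$, we get a morphism $X_i\to X_j$ which $\Theta$ does
not kill. Thus $\Theta$ is full. Its kernel is a proper $\cC$-stable ideal,
hence zero. Therefore $\mathcal{M}\simeq\mathcal{N}$.
\end{proof}

\section{General results}\label{s8}

\subsection{Simple transitive module categories}\label{s8.1}

\begin{lemma}\label{lem-desc}
Let $\mathcal{M}$ be locally finitary and simple transitive. Assume that a
simple object $S_o\in\widehat{\mathcal{M}}$ satisfies
$\dim\Hom(VS_o,S_o)=[VS_o:S_o]$, for all $V\in\cC$. Then
$\mathcal{M}\simeq\add(\cC\cdot S_o)$.
\end{lemma}

\begin{proof}
The projection $P_o\tto S_o$ induces an injection
$\Hom(VS_o,V'S_o)\to\Hom(VP_o,V'S_o)$. By adjunction and self-duality of the
objects of $\cC$, both spaces have dimension $[(V\otimes V')S_o:S_o]$. Hence
every morphism $VP_o\to V'P_o$ descends to a unique morphism $VS_o\to V'S_o$.
This defines a $\cC$-module functor
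$\mathcal{M}\simeq\add(\cC\cdot P_o)\to\add(\cC\cdot S_o)$. It is full because
$VP_o$ is projective, and faithful because $\mathcal{M}$ is simple transitive.
As $\mathcal{M}$ is idempotent split, it is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Proposition~\ref{prop-real} gives \eqref{A5}$\Rightarrow$\eqref{A1}. The
implications \eqref{A1}$\Rightarrow$\eqref{A2} and
\eqref{A5}$\Rightarrow$\eqref{A4} are clear. Passing to a quotient does not
change the multiplicities of those indecomposables which stay non-zero. By
\eqref{eq-e}, a non-zero finitely generated $\mathfrak{g}$-module $X$ is a
summand of $L(k)\otimes X$ at most $k+1$ times. This proves
\eqref{A2}$\Rightarrow$\eqref{A3}.

Now assume \eqref{A3} or \eqref{A4}. Then there are $d_i>0$ satisfying
\eqref{eq-d}. In the first case, this is Lemma~\ref{lem-pf}. In the second
case, take a positive additive function on the diagram, see \cite{HPR}. By
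Lemma~\ref{lem-ex1}, $\widehat{\mathcal{M}}$ is tempered, so
Proposition~\ref{prop-tri} applies. It shows that $m_{ij}=0$, for $i\in\Gamma$
and $j\notin\Gamma$. By transitivity, $\Gamma=I$.

In Case~(S), Lemma~\ref{lem-desc} and Proposition~\ref{prop-S} show that
$\mathcal{M}$ is one of (I)--(IV). In Case~(C), Lemma~\ref{lem-desc}, applied
to $S_0$, and Proposition~\ref{prop-C} give $\mathcal{M}\simeq\mathcal{K}$. In
Case~(U), Proposition~\ref{prop-N} gives $\mathcal{M}\simeq\mathcal{N}$. This
proves \eqref{A5}.

The categories (I)--(IV) are pairwise non-equivalent by
Proposition~\ref{prop-S}. The categories $\mathcal{K}$ and $\mathcal{N}$ are
not semi-simple and have different types.
\end{proof}

\subsection{Module categories generated by simple modules}\label{s8.2}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemma~\ref{lem-ex2}, we may replace $M$ by a simple object $S_o$ of a
tempered category. Apply Proposition~\ref{prop-tri}. In Case~(S),
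Proposition~\ref{prop-S} gives one of (I)--(IV). In Case~(C),
Proposition~\ref{prop-C} gives $\mathcal{K}$ or $\mathcal{T}$. In Case~(U),
Proposition~\ref{prop-U} gives $\mathcal{U}_n$, which is $\Rep(G)$ for $n=0$.

For $n\geq1$, the $\mathcal{U}_n$ are pairwise non-equivalent, of type
$A_\infty$ and not semi-simple, see Subsection~\ref{s7.1}. By
Theorem~\ref{thmA}, they are not simple. The category $\mathcal{T}$ is the only
non-transitive one in the list. Finally, all these categories occur by
Proposition~\ref{prop-real}.
\end{proof}

\section{Beyond subexponential growth}\label{s9}

\subsection{Slow exponential growth}\label{s9.1}

Fix an even $m\geq2$ and a non-zero invariant symmetric form
$\langle{}_-,{}_-\rangle$ on $L(m)$. Consider the commutative graded
$G$-algebra $R:=\C\oplus L(m)\oplus\C x$, concentrated in degrees $0,1,2$, with
$vv'=\langle v,v'\rangle x$, for $v,v'\in L(m)$. Let $\mathcal{B}$ be the
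category of $G$-equivariant $R$-modules isomorphic to $V\otimes R$, for
$V\in\cC$. Its indecomposables are $X_k:=L(k-1)\otimes R$, for $k\geq1$, and
its morphism spaces are graded. Between indecomposables, the morphisms of
degree $0$ are scalars, those of degree $2$ are multiples of the endomorphisms
$x$, and there are none of higher degree. Hence, for any scalars $a_k$, there
is a natural automorphism $\alpha$ of $\mathrm{Id}_\mathcal{B}$ with
$\alpha_{X_k}=1+a_kx$.

The functor $F=L(1)\otimes{}_-$ on $\mathcal{B}$ is also self-adjoint with
respect to $\ev'_X:=\ev_X\circ F(\alpha_{FX})$ and
$\coev'_X:=\coev_X\circ\alpha_X^{-1}$. Indeed, the triangle identities follow
from the naturality of $\alpha$ and $\coev$. The projections of
$L(1)\otimes L(k-1)$ onto its summands have partial traces $\frac{k\pm1}{k}$.
So, on $X_k$, we have
\begin{equation}\label{eq-circ}
\ev'\circ\coev'=-\tr(\alpha_{FX_k})\,\alpha_{X_k}^{-1}=
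-2-\left(\tfrac{k+1}{k}a_{k+1}+\tfrac{k-1}{k}a_{k-1}-2a_k\right)x.
\end{equation}

Let $\mathrm{vec}$ be the category of finite dimensional vector spaces. Define
$\mathrm{Fr}:\mathrm{vec}\to\mathcal{B}$ by $E\mapsto E\otimes R$ and
$\mathrm{Inv}:\mathcal{B}\to\mathrm{vec}$ by $X\mapsto X^G$. Then $\mathrm{Fr}$
is left adjoint to $\mathrm{Inv}$ in the usual way. Define $\tau:R\to\C$ by
$\tau(1)=-2$, $\tau(L(m))=0$ and $\tau(x)=1$. The form $\tau(rr')$ is invariant
and non-degenerate, with dual bases $\{r^s\}$ and $\{r_s\}$ given by
\begin{equation}\label{eq-cas}
\sum_sr^s\otimes r_s=1\otimes x+x\otimes1+2x\otimes x+\sum_lv^l\otimes v_l,
\end{equation}
where $\{v^l\}$ and $\{v_l\}$ are dual bases of $L(m)$. Therefore
$\mathrm{Fr}$ is also right adjoint to $\mathrm{Inv}$. The counit is induced by
$\tau$. The unit is $u\mapsto\sum_s\pi(ur^s)\otimes r_s$, where $\pi:X\to X^G$
is the equivariant projection.

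The composition
$\mathrm{Id}\to\mathrm{Inv}\circ\mathrm{Fr}\to\mathrm{Id}$ of a unit and a
counit equals $\tau(1)=-2$. The composition
$\mathrm{Id}\to\mathrm{Fr}\circ\mathrm{Inv}\to\mathrm{Id}$ is
$u\mapsto\sum_s\pi(ur^s)r_s$. By \eqref{eq-cas}, it raises degrees by at least
two, so it acts on $X_k$ as $c_kx$, for some scalar $c_k$. Put $a_1:=0$ and
choose $a_2,a_3,\dots$ recursively so that the bracket in \eqref{eq-circ}
equals $c_k$. Then the endofunctor $F\oplus\mathrm{Fr}\oplus\mathrm{Inv}$ of
$\mathcal{B}\oplus\mathrm{vec}$, equipped with the direct sum of the three
adjunctions, is self-adjoint, and its unit and counit compose to $-2$. By
Subsection~\ref{s2.2}, this defines a $\cC$-module category, which we denote by
$\mathcal{M}_m$.

\begin{proof}[Proof of Theorem~\ref{thmC}\eqref{C1}]
The category $\mathcal{M}_m$ is locally finitary. Each indecomposable has
non-zero morphisms to and from only finitely many indecomposables, so
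$\mathcal{M}_m$ is admissible. Put $X_0:=\C\in\mathrm{vec}$. For the new
action, we have $F_1X_0\cong X_1$ and
\begin{displaymath}
F_1X_k\cong X_{k-1}\oplus X_{k+1}\oplus
X_0^{\oplus(\delta_{k,1}+\delta_{k,m+1})},\quad\text{ for }k\geq1.
\end{displaymath}
So $\mathcal{M}_m$ is transitive. It is not in the list (I)--(VI), since $X_0$
is a summand of $F_1X_{m+1}$, while $X_{m+1}$ is not a summand of $F_1X_0$.

A $\cC$-stable ideal is stable under the summands $L(1)\otimes{}_-$ and
$\mathrm{Inv}$ of $F_1$. If $a\neq0$ is a morphism in $\mathcal{B}$, then
$\mathrm{Inv}(L(1)^{\otimes s}\otimes a)\neq0$, for some $s$. Hence every
non-zero stable ideal contains $\id_{X_0}$, and $\mathcal{M}_m$ is simple
transitive.

By induction on $k$, we get
$F_kX_0\cong X_k\oplus F_{k-2}X_0\oplus F_{k-m-2}X_0$, for $k\geq0$. So, if
$F_kX_0$ has $b_k-1$ indecomposable summands, then $b_k=b_{k-2}+b_{k-m-2}$, for
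$k\geq0$. Given $t>1$, choose $m$ such that $t^{-2}+t^{-m-2}\leq1$. Then
$b_k=O(t^k)$. Any object $X$ is a summand of some $VX_0$, so the same bound
holds for $F_kX$, by the Clebsch-Gordan rule.
\end{proof}

\subsection{Frobenius algebras}\label{s9.2}

\begin{proof}[Proof of Theorem~\ref{thmC}\eqref{C2}]
For a Frobenius algebra $R$, induction from $\C$ is biadjoint to restriction.
So the endofunctor $D:=R\otimes_\C{}_-$ of the category of finite dimensional
projective $R$-modules is self-adjoint. A non-degenerate bilinear form on a
space $E$ makes $E\otimes{}_-$ self-adjoint. For $\dim E=2$, the composition of
the unit and the counit is $2$ for a symmetric form and $-2$ for a symplectic
one. Let $E_+$ and $E_-$ be these two spaces, and put
\begin{displaymath}
F:=\big((E_+\oplus E_-)\otimes D\big)\oplus(E_-\otimes\mathrm{Id}).
\end{displaymath}
The first summand contributes $0$ to $\ev\circ\coev$ and the second contributes
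$-2$. So $F$ defines an action of $\cC$. For any morphism $a\neq0$, the
identity of $R$ factors through $D(a)=\id_R\otimes a$. Hence this action is
simple transitive.
\end{proof}

\subsection{Modules which are not finitely generated}\label{s9.3}

We adapt the usual way of encoding many operators by a representation of a
Kronecker quiver.

\begin{proof}[Proof of Theorem~\ref{thmC}\eqref{C3}]
Let $E:=L(1)\oplus L(0)^{\oplus4}$ and
$\mathfrak{g}:=(\sll\oplus\C z)\ltimes E$, where $z$ acts on the abelian ideal
$E$ as the identity. Put $A:=\iEnd(X)$. By \eqref{eq-ihom}, the assignment
$VX\mapsto V\otimes A$ embeds $\add(\cC\cdot X)$ fully into the category of
$G$-equivariant right $A$-modules. So it is enough to embed the latter.

Choose equivariant maps $\rho_s:L(1)^{\otimes k_s}\to A$, for $s\geq0$, whose
images span $A$, with $\rho_0:\C\to A$ being the unit. For an equivariant
$A$-module $Y$, put $Y':=Y\otimes\bigoplus_{k\geq0}L(1)^{\otimes k}$. Let
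$a_s\in\End_G(Y')$ be the projection onto $Y\otimes L(1)^{\otimes k_s}$,
followed by the action map to $Y\subset Y'$ given by $\rho_s$. On
$Y'':=Y'\otimes\C[t]$, let $L(1)$ operate by right multiplication in the tensor
algebra, and let a basis of $L(0)^{\oplus4}$ operate by $1$, $t$,
$t\partial_t$ and $\bigoplus_sa_s$, where $a_s$ acts on $Y'\otimes t^s$. Now
$Y''\oplus Y''$ is a $\mathfrak{g}$-module: $z$ acts by $0$ and $1$ on the two
copies, and $E$ maps the first copy to the second by the above operators and
kills the second. This construction commutes with tensoring by objects of
$\cC$ on the left, and it is faithful.

Consider a $\mathfrak{g}$-homomorphism between the modules attached to $Y$ and
$Z$. It commutes with $z$ and with the operator $1$, so it comes from one map
$Y''\to Z''$. This map commutes with $t$ and $t\partial_t$, so it comes from a
map $Y'\to Z'$, which commutes with all $a_s$. The projection $a_0$ and the
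right multiplications show that the latter comes from a $G$-homomorphism
$Y\to Z$. The remaining $a_s$ show that it is $A$-linear. Hence our functor is
full.
\end{proof}

\end{document}
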